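\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Necessity of energy on a line]{A pointwise inequality, and necessity of energy for fractional Riesz transforms when one measure lies on a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that one of two locally finite positive Borel measures $\sigma ,\omega $ on $\mathbb{R}^{n}$ is supported on a line. Sawyer, Shen and Uriarte-Tuero showed that the $\mathcal{A}_{2}^{\alpha }$ and cube testing conditions for the $\alpha $-fractional Riesz vector then imply both energy conditions, and deduced a $T1$ theorem. We give a short proof of their result. One pointwise inequality yields the forward and the backward energy condition together, for all $0\leq \alpha <n$ and all values of the parameters. The decomposition into end and side pieces, the case analysis and the Energy Lemma are not needed.
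\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $0\leq \alpha <n$, let $\mathbf{R}^{\alpha ,n}$ be the vector of fractional Riesz transforms, that is, convolution with
\begin{equation*}
\mathbf{K}(w)\equiv \frac{w}{|w|^{n+1-\alpha }},\qquad w\in \mathbb{R}^{n}\setminus \{0\}.
\end{equation*}
In \cite{SaShUr1}, Sawyer, Shen and Uriarte-Tuero characterized the two weight inequality
\begin{equation}
\Vert \mathbf{R}^{\alpha ,n}(f\sigma )\Vert _{L^{2}(\omega )}\leq \mathfrak{N}\,\Vert f\Vert _{L^{2}(\sigma )}  \label{norm}
\end{equation}
for pairs of measures that satisfy two \emph{energy conditions}. For the Hilbert transform these conditions follow from the $\mathcal{A}_{2}$ and testing conditions \cite{LaSaUr}, a fact that underlies the $T1$ theorem of \cite{LaSaShUr} and \cite{Lac}. For $n\geq 2$ they can fail even when \eqref{norm} holds \cite{SaShUr4}. The main theorem of \cite{SaShUr2} says that they do follow from $\mathcal{A}_{2}^{\alpha }$ and testing if one measure is supported on a line. The case of the Cauchy transform was found independently by Lacey and Wick, see \cite{LaSaShUrWi}, and there are extensions to $C^{1,\delta }$ curves \cite{SaShUr3} and to $C^{1,\mathrm{Dini}}$ curves \cite{LiShSaWi}.

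Our aim is a simpler proof of the theorem for lines. To place it in context we first quote the result of \cite{SaShUr1}, in the form recorded in \cite[Theorem 1]{SaShUr2}. Here $\mathfrak{N}$ is the best constant in \eqref{norm}, uniformly over smooth truncations, and the other constants are defined in Section \ref{defs}.

\begin{theorem}[\cite{SaShUr1}]
\label{side}Let $0\leq \alpha <n$ and $\gamma \geq 2$, and let $\mathbf{r}$ be sufficiently large and $\varepsilon $ sufficiently small in terms of $n,\alpha ,\gamma $. If $\sigma ,\omega $ are locally finite positive Borel measures on $\mathbb{R}^{n}$ with no common point masses, and
\begin{equation*}
\mathfrak{C}\equiv \sqrt{\mathcal{A}_{2}^{\alpha }+\mathcal{A}_{2}^{\alpha ,\ast }}+\mathfrak{T}+\mathfrak{T}^{\ast }+\mathcal{WBP},
\end{equation*}
then $\mathfrak{C}\lesssim \mathfrak{N}\lesssim \mathfrak{C}+\mathcal{E}_{\alpha }+\mathcal{E}_{\alpha }^{\ast }$.
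\end{theorem}

The following is the main theorem of \cite{SaShUr2}. Our proof of it uses no outside results.

\begin{theorem}
\label{main}Let $0\leq \alpha <n$, and let $\sigma ,\omega $ be locally finite positive Borel measures on $\mathbb{R}^{n}$, at least one of which is supported on a line. Then for all $\gamma \geq 2$, $\mathbf{r}\geq 1$ and $0<\varepsilon <1$,
\begin{equation*}
\mathcal{E}_{\alpha }\lesssim \sqrt{\mathcal{A}_{2}^{\alpha }}+\mathfrak{T}\qquad \text{and}\qquad \mathcal{E}_{\alpha }^{\ast }\lesssim \sqrt{\mathcal{A}_{2}^{\alpha ,\ast }}+\mathfrak{T}^{\ast },
\end{equation*}
with implied constants that depend only on $n$, $\alpha $ and $\varepsilon $.
\end{theorem}

Inserting these bounds in Theorem \ref{side} gives the $T1$ theorem, exactly as in \cite{SaShUr2}. This is our only use of Theorem \ref{side}.

\begin{theorem}
\label{final}If, in the setting of Theorem \ref{side}, one of the measures is supported on a line, then $\mathfrak{N}\approx \mathfrak{C}$.
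\end{theorem}

In \cite{SaShUr2} the two energy conditions have different proofs. With $\omega $ on the line, the backward condition is obtained by sorting cubes according to their distance from the line, sorting pairs of points according to their slope, and proving a reversal of energy in each case. For the forward condition, $\sigma $ is cut into an `end' and a `side' relative to each cube. The side is treated with the Energy Lemma and Carleson shadows, separately for $\alpha \geq n-1$ and $\alpha <n-1$. Both proofs take $\gamma $ large in order to absorb errors. Separate arguments for the two directions, and a splitting of space into regions, are also used in \cite{LaSaShUrWi}, \cite{SaShUr3} and \cite{LiShSaWi}. The last two papers deal with more general kernels and with quasicubes, which we do not consider.

We do not look for regions where a derivative of the kernel has a sign. Instead we write the gradient of the component of $\mathbf{K}$ along the line as a term of fixed direction plus a remainder, whose size is given exactly by the identity \eqref{identity}. We keep the remainder rather than absorb it. It involves only the distances to the line of the point of evaluation and of the point of integration. The first distance is controlled by the components of $\mathbf{R}^{\alpha ,n}$ orthogonal to the line. The second is controlled by $\mathcal{A}_{2}^{\alpha }$, because the Poisson kernel of the half plane has integral $\pi $.

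\begin{remark}
Several ingredients are borrowed. Deducing energy from testing by a reversal inequality goes back to \cite{LaSaUr}. The observation that the orthogonal components act like a Poisson operator on measures carried by the line is in \cite{SaShUr2} and \cite{LaSaShUrWi}. The estimate \eqref{testing sum} below is the standard one from \cite{SaShUr2}. That paper also applies Cauchy--Schwarz and $\mathcal{A}_{2}^{\alpha }$ to its side term and then sums tails along the line, and \cite{LiShSaWi} uses the overlap of the dilated cubes for the side term. What we add is Lemma \ref{reversal}, whose error term is of a form that lets these steps be carried out once, with no cases.
\end{remark}

\section{Definitions}\label{defs}

Cubes are half open. A cube $Q$ has center $c_{Q}$ and side length $\ell (Q)$, its concentric dilates are $\gamma Q$, and $|Q|_{\mu }\equiv \mu (Q)$. We write
\begin{equation*}
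s\equiv n+1-\alpha >1,\qquad \rho _{Q}(y)\equiv \ell (Q)+|y-c_{Q}|,\qquad \mathbf{R}\equiv \mathbf{R}^{\alpha ,n}.
\end{equation*}

\subsection{Testing, weak boundedness and Muckenhoupt constants}

For $0<a<b<\infty $, the truncation $\mathbf{R}_{a,b}$ has a bounded kernel $\eta _{a,b}(|w|)\mathbf{K}(w)$, set equal to $0$ at $w=0$, where $\eta _{a,b}=1$ on $[a,b]$. The tangent line truncations of \cite{SaShUr2} are of this form, as are the usual smooth ones, and in Theorem \ref{main} any such family may be used. The testing constant $\mathfrak{T}$ is the least number for which
\begin{equation*}
\int_{Q}|\mathbf{R}_{a,b}(\mathbf{1}_{Q}\sigma )|^{2}\,d\omega \leq \mathfrak{T}^{2}\,|Q|_{\sigma }
\end{equation*}
for all cubes $Q$ and all $a<b$. The constant $\mathcal{WBP}$, which enters only in Theorems \ref{side} and \ref{final}, is the least number for which
\begin{equation*}
\left\vert \int_{Q}\mathbf{R}_{a,b}(\mathbf{1}_{Q^{\prime }}\sigma )\,d\omega \right\vert \leq \mathcal{WBP}\sqrt{|Q|_{\omega }|Q^{\prime }|_{\sigma }}
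\end{equation*}
for all $a<b$, whenever $Q\subset 3Q^{\prime }\setminus Q^{\prime }$ or $Q^{\prime }\subset 3Q\setminus Q$, and the side lengths agree up to a fixed large factor depending on $\mathbf{r}$.

The standard and the reproducing Poisson integrals are
\begin{equation*}
\mathrm{P}^{\alpha }(Q,\mu )\equiv \ell (Q)\int \rho _{Q}^{-s}\,d\mu ,\qquad \mathcal{P}^{\alpha }(Q,\mu )\equiv \ell (Q)^{s-1}\int \rho _{Q}^{2-2s}\,d\mu ,
\end{equation*}
and the Muckenhoupt constant is
\begin{equation}
\mathcal{A}_{2}^{\alpha }\equiv \sup_{Q}\mathcal{P}^{\alpha }(Q,\sigma )\frac{|Q|_{\omega }}{\ell (Q)^{n-\alpha }}=\sup_{Q}\,|Q|_{\omega }\int \rho _{Q}^{2-2s}\,d\sigma .  \label{A2}
\end{equation}
A star on a constant means that $\sigma $ and $\omega $ are exchanged. Since the kernel is odd, $\mathfrak{T}^{\ast }$ is the testing constant of the dual operator.

\subsection{Energy conditions}

Fix an integer $\mathbf{r}\geq 1$, and numbers $0<\varepsilon <1$ and $\gamma \geq 2$. In a dyadic grid, a cube $J\subset K$ is \emph{deeply embedded} in $K$ if
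\begin{equation*}
\ell (J)\leq 2^{-\mathbf{r}}\ell (K)\qquad \text{and}\qquad \dist(J,\partial K)\geq \tfrac{1}{2}\ell (J)^{\varepsilon }\ell (K)^{1-\varepsilon }.
\end{equation*}
Let $\mathcal{M}(K)$ be the set of maximal such $J$. For $k\geq 0$, let $K^{(k)}$ be the $k$th dyadic ancestor of $K$, and let $\mathcal{M}^{k}(K)$ consist of the cubes of $\mathcal{M}(K^{(k)})$ that lie inside some cube of $\mathcal{M}(K)$. With $m_{J}$ the $\omega $-average of $x$ over $J$, put
\begin{equation}
\mathrm{V}(J,\omega )\equiv \int_{J}|x-m_{J}|^{2}\,d\omega (x)=\frac{1}{2|J|_{\omega }}\int_{J}\int_{J}|x-z|^{2}\,d\omega (x)\,d\omega (z),  \label{variance}
\end{equation}
and put $\mathrm{V}(J,\omega )\equiv 0$ if $|J|_{\omega }=0$.

\begin{definition}
The energy constant $\mathcal{E}_{\alpha }$ is the least number for which
\begin{equation*}
\sum_{r}\sum_{J\in \mathcal{M}^{k}(I_{r})}\left( \frac{\mathrm{P}^{\alpha }(J,\mathbf{1}_{I\setminus \gamma J}\sigma )}{\ell (J)}\right) ^{2}\mathrm{V}(J,\omega )\leq \mathcal{E}_{\alpha }^{2}\,|I|_{\sigma }
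\end{equation*}
for every $k\geq 0$, every cube $I$ in any dyadic grid, and every sequence of pairwise disjoint dyadic subcubes $I_{r}$ of $I$.
\end{definition}

The definition in \cite{SaShUr2} has $\Vert \mathsf{P}_{J}^{\mathrm{subgood},\omega }\mathbf{x}\Vert _{L^{2}(\omega )}^{2}$ in place of $\mathrm{V}(J,\omega )$. Here $\mathsf{P}_{J}^{\mathrm{subgood},\omega }$ is an orthogonal projection onto a space of functions supported in $J$ with $\omega $-mean zero, so that quantity is at most $\mathrm{V}(J,\omega )$. Our constant therefore dominates the one in \cite{SaShUr2}.

We need only one property of these collections: there is $\beta =\beta (n,\varepsilon )$ with
\begin{equation}
\sum_{J\in \mathcal{M}^{k}(K)}\mathbf{1}_{2J}\leq \beta \,\mathbf{1}_{K},\qquad k\geq 0.  \label{overlap}
\end{equation}
Bounded overlap is a standing requirement on the parameters in \cite{SaShUr2}. For completeness we check that \eqref{overlap} always holds. Take first $k=0$ and $\ell (K)=1$. The function $d(x)=\dist(x,\mathbb{R}^{n}\setminus K)$ is $1$-Lipschitz for the maximum norm in the coordinates of the grid. If $J\in \mathcal{M}(K)$ has side $t$, then $t\leq \frac{1}{2}$, and for $x\in 2J$,
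\begin{equation*}
d(x)\geq \tfrac{1}{2}t^{\varepsilon }-\tfrac{1}{2}t\geq \tfrac{1}{2}(1-2^{\varepsilon -1})\,t^{\varepsilon }>0.
\end{equation*}
In particular $2J\subset K$. If $t<2^{-\mathbf{r}}$, then by maximality the parent of $J$ contains a point where $d<t^{\varepsilon }$, and so $d(x)\leq t^{\varepsilon }+3t\leq 4t^{\varepsilon }$. A given $x$ thus allows only $O_{\varepsilon }(1)$ values of $t$, and at most $3^{n}$ cubes for each value. For general $k$, the bound $\beta $ is inherited from $\mathcal{M}(K^{(k)})$, and $J\subset J_{0}\in \mathcal{M}(K)$ gives $2J\subset 2J_{0}\subset K$.

\section{The energy estimate when one measure lies on a line}

Theorem \ref{main} will follow from a statement in which dyadic grids play no role. In this section implied constants depend only on $n$ and $\alpha $.

\begin{proposition}
\label{prop}Suppose that $\sigma $ or $\omega $ is supported on a line $L$. Let $I$ be a cube, and let $\mathcal{J}$ be a countable family of cubes with $\sum_{J\in \mathcal{J}}\mathbf{1}_{2J}\leq \beta \mathbf{1}_{I}$. Then
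\begin{equation*}
\sum_{J\in \mathcal{J}}\left( \int_{I\setminus 2J}\rho _{J}^{-s}\,d\sigma \right) ^{2}\mathrm{V}(J,\omega )\lesssim \beta \left( \mathfrak{T}^{2}+\mathcal{A}_{2}^{\alpha }\right) |I|_{\sigma }.
\end{equation*}
\end{proposition}

After a translation, $L=\mathbb{R}e$ for a unit vector $e$, which may point in any direction. For $w\in \mathbb{R}^{n}$ let $w^{\prime }\equiv w-(e\cdot w)e$, so that $|w^{\prime }|=\dist(w,L)$.

\subsection{Reversal of energy with an error term}

With $\theta =w/|w|$ we have
\begin{equation*}
\nabla (e\cdot \mathbf{K})(w)=\frac{e-s(e\cdot \theta )\theta }{|w|^{s}}=-(s-1)\frac{e}{|w|^{s}}+s\,\frac{e-(e\cdot \theta )\theta }{|w|^{s}}.
\end{equation*}
Since $|e-(e\cdot \theta )\theta |^{2}=1-(e\cdot \theta )^{2}=|\theta ^{\prime }|^{2}$, this gives the identity
\begin{equation}
\left\vert \nabla (e\cdot \mathbf{K})(w)+(s-1)\frac{e}{|w|^{s}}\right\vert =s\,\frac{|w^{\prime }|}{|w|^{s+1}}.  \label{identity}
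\end{equation}

\begin{lemma}
\label{reversal}Let $J$ be a cube, let $\mu $ be a finite positive measure with $\mu (2J)=0$, and set
\begin{equation*}
U\equiv \int \frac{d\mu (y)}{\rho _{J}(y)^{s}},\qquad D\equiv \ell (J)\int \frac{|y^{\prime }|}{\rho _{J}(y)^{s+1}}\,d\mu (y).
\end{equation*}
Let $x,z\in J$. If $\mu $ is supported on $L$, or if $x,z\in L$, then
\begin{equation*}
|x-z|\,U\lesssim |\mathbf{R}\mu (x)|+|\mathbf{R}\mu (z)|+D.
\end{equation*}
\end{lemma}

\begin{proof}
For $p\in J$ and $y\notin 2J$ we have $|p-y|\geq \frac{1}{2}\ell (J)$, and hence $|p-y|\approx \rho _{J}(y)$. Thus the untruncated integral $\mathbf{R}\mu $ is smooth near $J$, and
\begin{equation*}
u(p)\equiv \int |p-y|^{-s}\,d\mu (y)\approx U,\qquad p\in J.
\end{equation*}
Put $F=e\cdot \mathbf{R}\mu $. For $p$ on the segment $[z,x]$ we have $|p^{\prime }|\leq |x^{\prime }|+|z^{\prime }|$. Integrating \eqref{identity} with $w=p-y$ against $d\mu (y)$, and using $\rho _{J}\geq \ell (J)$, we get
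\begin{equation*}
|\nabla F(p)+(s-1)u(p)e|\lesssim \int \frac{|x^{\prime }|+|z^{\prime }|+|y^{\prime }|}{\rho _{J}(y)^{s+1}}\,d\mu (y)\leq \frac{(|x^{\prime }|+|z^{\prime }|)\,U+D}{\ell (J)}.
\end{equation*}
Take the scalar product with $x-z$ and average over the segment. Since $s>1$, $u\approx U$ and $|x-z|\lesssim \ell (J)$, the result is
\begin{equation*}
|e\cdot (x-z)|\,U\lesssim |F(x)-F(z)|+(|x^{\prime }|+|z^{\prime }|)\,U+D.
\end{equation*}
As $|x-z|\leq |e\cdot (x-z)|+|x^{\prime }|+|z^{\prime }|$, the same bound holds for $|x-z|\,U$.

It remains to see that $|x^{\prime }|\,U\lesssim |\mathbf{R}\mu (x)|$, and likewise for $z$. If $x\in L$, the left side is zero. If $\mu $ is supported on $L$, then $(\mathbf{R}\mu (x))^{\prime }=u(x)\,x^{\prime }$.
\end{proof}

\subsection{Summing over the cubes}

\begin{proof}[Proof of Proposition \ref{prop}]
We may assume that $\mathcal{J}$ is finite and that $|J|_{\omega }>0$ for all $J\in \mathcal{J}$. Let $U_{J}$ and $D_{J}$ be the quantities in Lemma \ref{reversal} for $\mu _{J}\equiv \mathbf{1}_{I\setminus 2J}\sigma $. Whichever measure is supported on $L$, the lemma applies to $\omega \times \omega $ almost every $(x,z)\in J\times J$. Squaring its conclusion and using \eqref{variance}, we obtain
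\begin{equation}
U_{J}^{2}\,\mathrm{V}(J,\omega )\lesssim \int_{J}|\mathbf{R}\mu _{J}|^{2}\,d\omega +D_{J}^{2}\,|J|_{\omega }.  \label{two terms}
\end{equation}

For the first term on the right, take $a=\frac{1}{2}\min_{J}\ell (J)$ and $b=\diam I$. Since $2J\subset I$, on $J$ we have $\mathbf{R}\mu _{J}=\mathbf{R}_{a,b}\mu _{J}=\mathbf{R}_{a,b}(\mathbf{1}_{I}\sigma )-\mathbf{R}_{a,b}(\mathbf{1}_{2J}\sigma )$. Testing on $I$ and on the cubes $2J$ gives
\begin{equation}
\sum_{J}\int_{J}|\mathbf{R}\mu _{J}|^{2}\,d\omega \leq 2\beta \,\mathfrak{T}^{2}|I|_{\sigma }+2\,\mathfrak{T}^{2}\sum_{J}|2J|_{\sigma }\leq 4\beta \,\mathfrak{T}^{2}|I|_{\sigma }.  \label{testing sum}
\end{equation}

If $\sigma $ is supported on $L$, then every $D_{J}$ is zero and we are done. Otherwise $\omega $ is supported on $L$, so every $J\in \mathcal{J}$ meets $L$. Let $h_{J}(y)\equiv \ell (J)|y^{\prime }|/\rho _{J}(y)^{2}$. By Cauchy--Schwarz and \eqref{A2},
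\begin{equation}
D_{J}^{2}\,|J|_{\omega }=|J|_{\omega }\left( \int_{I\setminus 2J}\rho _{J}^{1-s}\,h_{J}\,d\sigma \right) ^{2}\leq \mathcal{A}_{2}^{\alpha }\int_{I}h_{J}^{2}\,d\sigma .  \label{CS}
\end{equation}
Because $J$ meets $L$, the set $L\cap 2J$ has length at least $\ell (J)$. Moreover $|x-y|\leq \sqrt{n}\,\rho _{J}(y)$ for all $x\in 2J$. So for $y\notin L$, with $dx$ denoting length on $L$,
\begin{equation*}
h_{J}(y)\leq n\int_{L\cap 2J}\frac{|y^{\prime }|}{|x-y|^{2}}\,dx,\qquad \text{while}\qquad \int_{L}\frac{|y^{\prime }|}{|x-y|^{2}}\,dx=\int_{\mathbb{R}}\frac{|y^{\prime }|\,dt}{t^{2}+|y^{\prime }|^{2}}=\pi .
\end{equation*}
On $L$ we have $h_{J}=0$. Therefore $h_{J}\leq n\pi $ and $\sum_{J}h_{J}\leq n\pi \beta $ everywhere, and \eqref{CS} yields
\begin{equation*}
\sum_{J}D_{J}^{2}\,|J|_{\omega }\leq (n\pi )^{2}\beta \,\mathcal{A}_{2}^{\alpha }\,|I|_{\sigma }.
\end{equation*}
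Together with \eqref{two terms} and \eqref{testing sum}, this proves the proposition.
\end{proof}

\subsection{The forward and backward energy conditions}

\begin{proof}[Proof of Theorem \ref{main}]
Given $k$, $I$ and disjoint dyadic subcubes $I_{r}$ of $I$, let $\mathcal{J}=\bigcup_{r}\mathcal{M}^{k}(I_{r})$. By \eqref{overlap}, $\sum_{J\in \mathcal{J}}\mathbf{1}_{2J}\leq \beta \sum_{r}\mathbf{1}_{I_{r}}\leq \beta \mathbf{1}_{I}$. Since $\gamma \geq 2$,
\begin{equation*}
\frac{\mathrm{P}^{\alpha }(J,\mathbf{1}_{I\setminus \gamma J}\sigma )}{\ell (J)}\leq \int_{I\setminus 2J}\rho _{J}^{-s}\,d\sigma ,
\end{equation*}
and so Proposition \ref{prop} gives $\mathcal{E}_{\alpha }^{2}\lesssim \beta (\mathfrak{T}^{2}+\mathcal{A}_{2}^{\alpha })$. The hypothesis of the theorem is symmetric in $\sigma $ and $\omega $, so exchanging them gives the bound for $\mathcal{E}_{\alpha }^{\ast }$.
\end{proof}

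\begin{remark}
The Muckenhoupt condition enters only in \eqref{CS}, where $\sigma $ is integrated outside $2J$. Hence Theorem \ref{main} remains true with the smaller constant with holes, $\sup_{Q}|Q|_{\omega }\int_{\mathbb{R}^{n}\setminus Q}\rho _{Q}^{2-2s}\,d\sigma $, and its dual. This is the version that is useful when the measures have common point masses, as in \cite{SaShUr3}. When $\sigma $ is the measure on the line, \eqref{CS} is not used and $\mathcal{E}_{\alpha }\lesssim \sqrt{\beta }\,\mathfrak{T}$.
\end{remark}

\end{document}
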